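\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\lift}[2]{{#1}^{\uparrow #2}}

\title{Initial models of algebraic 2-signatures\\ through evaluation of terms}
\author{Claude}
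\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ahrens, Hirschowitz, Lafont, and Maggesi have shown that every algebraic 2-signature, that is, every binding signature equipped with a family of ``elementary'' equations, has an initial model. They start from the monad of syntax, whose existence is a separate theorem, and push its structure along an epimorphism.

We give a short proof from the definitions in which the monad of syntax is never built. We evaluate bare trees in the models of the 2-signature and identify the trees that have the same values. One induction shows that the result is closed under the substitution of the models. Every law and every equation then holds because it holds in each model.

The proof does not use the axiom of choice. It also shows that one of the two conditions defining elementary equations is superfluous. As a consequence, the effectiveness of presentable signatures becomes a special case.
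\end{abstract}

\section{Introduction}

This note concerns the existence of monads on sets that are specified by binding operations and equations. The standard example is the lambda calculus: one asks for an initial object among the monads equipped with operations $\app$ and $\abs$ that commute with substitution and satisfy the $\beta$- and $\eta$-equations. Ahrens, Hirschowitz, Lafont, and Maggesi \cite{AHLM19} express such specifications as \emph{2-signatures} $(\Sigma,E)$, where $\Sigma$ lists the operations and $E$ the equations. Their main theorem \cite[Theorem~32]{AHLM19} provides an initial model for every \emph{algebraic} 2-signature.

Let us see what their route requires for the lambda calculus. First, one needs the initial model $\hat\Sigma$ without equations. To build it by hand, one defines renaming and substitution on terms. A series of inductions then shows that these operations have identities, that they compose with each other in the four possible ways, and that each commutes with evaluation in a model. Next, one forms a quotient of $\hat\Sigma$ and transports to it the multiplication, the operations, and the equations. Each transport relies on some functor preserving epimorphisms. For the equations, this becomes a hypothesis of the theorem.

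Now, all the laws established in this way already hold in every model, by the definition of a model. Suppose that we identify two terms as soon as they have the same value in each model of $(\Sigma,E)$, before defining any substitution. Then every law can be tested in the models, and a single question remains: if we substitute, in each model, values of terms into the value of a term, are the results the values of one and the same term?

We show that they are (Proposition~\ref{prop:closure}), by an induction in which no law has to be verified. The theorem follows (Theorem~\ref{thm:main}). The whole proof is in Section~\ref{sec:proof}. It uses one recursion on terms, to evaluate them, and two inductions, one for the question above and one for the uniqueness of morphisms. It uses no earlier initiality theorem, no substitution on raw terms, no generated congruence, and no preservation of epimorphisms or colimits.

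The statement we obtain is stronger than the original one, since the source of an equation may be arbitrary. In Section~\ref{sec:examples} we use this freedom to treat conditional equations, and to derive the effectiveness of presentable 1-signatures \cite[Theorem~35]{AHLM18}. Whether that theorem can be recovered from 2-signatures is left open in \cite[Section~6.2]{AHLM19}.

\paragraph{Foundations.}
In order to speak of the category of monads, we fix a universe, call its elements \emph{small} sets, and write $\Set$ for their category. As in \cite{AHLM19}, we define a relation on a small set by quantifying over all models, and we do not assume the axiom of choice. Unlike the proof in \cite{AHLM19}, ours has not been checked by computer.

\paragraph{Related work.}
Describing a free algebra as terms modulo equality in all algebras of a class goes back to Birkhoff \cite{Birkhoff}. In the presence of binders, this relation appears in a proof sketch by Hirschowitz and Maggesi \cite{HMtheories}, who also introduced the equations used here. Their statement places no restriction on equations, although some restriction is necessary (see Section~\ref{sec:initial}). Ahrens \cite{Ahrens} uses the analogous preorder for inequations. The sketch is made into a complete proof in \cite{AHLM19}, and the theorem reappears, with the same hypotheses, in Lafont's thesis \cite[Theorem~107]{Lafont}. We take from these works both the relation and the naturality computation~\eqref{eq:check}. In these works the relation is imposed on an initial model that has already been constructed. Our contribution is to impose it on bare trees, and to obtain the monad itself from the models.

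The case without equations is due to Fiore, Plotkin, and Turi \cite{FPT} for presheaves on finite sets, and to Hirschowitz and Maggesi \cite{HM} for monads. The proofs known to us use either the inductions described above \cite{AR,AZ}, or strengths and generalized recursion schemes \cite{FPT,MU,AMM}; see \cite{LA} for a survey. Treating renamings before substitutions is standard \cite{AR}, and running one generic traversal twice for this purpose is an idea of McBride \cite{McBride}. The proof of Proposition~\ref{prop:closure} follows that pattern.

Fiore and Hur \cite{FH}, Arkor and McDermott \cite{AM}, and Hirschowitz, Hirschowitz, Lafont, and Maggesi \cite{HHLM} obtain initial models for binding operations and equations in other settings, namely presheaves, clones, and De Bruijn monads. Deducing the present theorem from theirs would require, in addition, a comparison of the notions of model and of equation.

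\section{Monads and modules}
\label{sec:monads}

In this section and the next two, we recall the definitions of \cite{AHLM19}. We write them in terms of substitution, using the standard presentation of monads as Kleisli triples \cite{Manes}. The letters $X$, $Y$, $Z$ denote small sets.

A \textbf{monad} $R$ consists of small sets $R(X)$, maps $\eta\colon X\to R(X)$, and an element $t[f]\in R(Y)$ for each $t\in R(X)$ and $f\colon X\to R(Y)$, such that, for all $g\colon Y\to R(Z)$,
\begin{equation}
\label{eq:monad}
\eta(x)[f]=f(x),\qquad t[\eta]=t,\qquad t[f][g]=t[x\mapsto f(x)[g]].
\end{equation}
A \textbf{monad morphism} $h\colon R\to S$ is a family of maps $R(X)\to S(X)$ with $h\circ\eta=\eta$ and $h(t[f])=h(t)[h\circ f]$.

An \textbf{$R$-module} $A$ consists of small sets $A(X)$ and an element $t[f]\in A(Y)$ for each $t\in A(X)$ and $f\colon X\to R(Y)$, subject to the last two laws in~\eqref{eq:monad}. A morphism of $R$-modules, or \textbf{linear} map, is a family of maps commuting with substitution. A map $u\colon X\to Y$ acts on a monad or a module by $t\mapsto t[\eta\circ u]$, so functoriality and naturality are consequences of these definitions.

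For $n\in\NN$, we write $X+n$ for $X$ with $n$ new elements, and $\inl$, $\inr$ for the two injections. The \textbf{lifting} of $f\colon X\to R(Y)$ is the map $\lift fn\colon X+n\to R(Y+n)$ given by
\begin{equation}
\label{eq:lift}
\lift fn(\inl\,x):=f(x)[\eta\circ\inl],\qquad \lift fn(\inr\,j):=\eta(\inr\,j).
\end{equation}
The \textbf{$n$-th derivative} $R^{(n)}$ is the $R$-module $X\mapsto R(X+n)$ in which $f$ acts by $t\mapsto t[\lift fn]$.

\section{1-signatures and their models}
\label{sec:1sig}

A \textbf{1-signature} $\Sigma$ assigns to each monad $R$ an $R$-module $\Sigma(R)$. It also assigns, functorially, to each monad morphism $h\colon R\to S$ an $R$-linear map $\Sigma(h)\colon\Sigma(R)\to\Sigma(S)$, where $R$ acts on $\Sigma(S)$ through $h$. Morphisms of 1-signatures are families of linear maps natural in $R$. Limits and colimits of 1-signatures are computed pointwise. We write $\Theta^{(n)}$ for the 1-signature $R\mapsto R^{(n)}$, and $\Theta$ for $R\mapsto R$.

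A \textbf{model} of $\Sigma$ is a monad $R$ with a linear map $r\colon\Sigma(R)\to R$, called its \textbf{action}. A morphism of models $(R,r)\to(S,s)$ is a monad morphism $h$ such that $h\circ r=s\circ\Sigma(h)$. This defines the category $\Mon^\Sigma$.

A 1-signature is \textbf{algebraic} if it is a coproduct, indexed by a small and possibly infinite set $O$, of finite products $\Theta^{(a_1)}\times\dots\times\Theta^{(a_k)}$. The list $(a_1,\dots,a_k)$ attached to $o\in O$ is the \textbf{arity} of $o$. A model of such a 1-signature is thus a monad $M$ equipped, for each $o$ and each $X$, with a map
\[
o\colon M(X+a_1)\times\dots\times M(X+a_k)\to M(X),
\]
such that, for all $f\colon X\to M(Y)$,
\begin{equation}
\label{eq:linear}
o(t_1,\dots,t_k)[f]=o\bigl(t_1[\lift f{a_1}],\dots,t_k[\lift f{a_k}]\bigr).
\end{equation}
A morphism of models is a monad morphism commuting with each $o$.

\section{2-signatures and their models}
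\label{sec:2sig}

\subsection{Equations}

\begin{definition}
A \textbf{$\Sigma$-module} $U$ is defined like a 1-signature, with models of $\Sigma$ in place of monads: it assigns an $M$-module $U(M)$ to each model $M$ and, functorially, an $M$-linear map $U(h)\colon U(M)\to U(N)$ to each morphism of models $h\colon M\to N$. A \textbf{morphism of $\Sigma$-modules} $e\colon U\to V$ is a family of linear maps $e^M\colon U(M)\to V(M)$ such that, for each such $h$,
\begin{equation}
\label{eq:natural}
V(h)\circ e^M=e^N\circ U(h).
\end{equation}
\end{definition}

Every 1-signature can be viewed as a $\Sigma$-module, and the actions of the models form a morphism of $\Sigma$-modules $\tau\colon\Sigma\to\Theta$.

\begin{definition}
A \textbf{$\Sigma$-equation} with source $U$ and target $V$ is a pair of morphisms $e_1,e_2\colon U\to V$. A model $M$ \textbf{satisfies} it if $e_1^M=e_2^M$. A \textbf{2-signature} $(\Sigma,E)$ consists of a 1-signature and a family of $\Sigma$-equations. The models of $\Sigma$ that satisfy all members of $E$ are the \textbf{models of $(\Sigma,E)$}. They form a full subcategory $\Mon^{(\Sigma,E)}$ of $\Mon^\Sigma$.
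\end{definition}

\begin{example}
\label{ex:lc}
For the lambda calculus, take $\app$ of arity $(0,0)$ and $\abs$ of arity $(1)$. Define $\app_1\colon\Theta\to\Theta^{(1)}$ by $\app_1(t):=\app(t[\eta\circ\inl],\eta(\inr\,{*}))$, where $*$ is the new element. The $\beta$-equation is $\app_1\circ\abs=1$, with target $\Theta^{(1)}$. The $\eta$-equation is $\abs\circ\app_1=1$, with target $\Theta$.
\end{example}

\subsection{Initial models}
\label{sec:initial}

A 1- or 2-signature is \textbf{effective} if it has an initial model. Some condition on the equations is needed for this: as observed in \cite{AHLM19}, no model satisfies the equation formed by the two injections $\Theta\to\Theta+\Theta$.

\begin{definition}[\cite{AHLM19}]
A $\Sigma$-module $U$ is \textbf{nice} if $U(h)$ is pointwise surjective whenever $h$ is. An equation is \textbf{elementary} if its source is nice and its target is some $\Theta^{(n)}$. A 2-signature $(\Sigma,E)$ is \textbf{algebraic} if $\Sigma$ is algebraic and all members of $E$ are elementary.
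\end{definition}

We only need the condition on targets.

\begin{theorem}
\label{thm:main}
Let $\Sigma$ be an algebraic 1-signature, and let $E$ be a family of $\Sigma$-equations, each with a target of the form $\Theta^{(n)}$. Then $(\Sigma,E)$ is effective. In particular, every algebraic 2-signature is effective.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Throughout this section, $\Sigma$ is algebraic. The theorem rests on the following lemma, which does not mention equations.

\begin{lemma}
\label{lem:main}
For any collection $\CC$ of models of $\Sigma$, there is a model $Q$ of $\Sigma$ such that:
\begin{enumerate}
\item\label{it:unique} for each $M\in\CC$, there is exactly one morphism of models $\pi_M\colon Q\to M$;
\item\label{it:inj} two elements of $Q(X)$ with the same image under every $\pi_M$ are equal.
\end{enumerate}
\end{lemma}

We first deduce the theorem.

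\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the lemma to the collection $\CC$ of all models of $(\Sigma,E)$. Let $e_1,e_2\colon U\to\Theta^{(n)}$ be an equation of $E$, and let $u\in U(Q)(X)$. For each $M\in\CC$, naturality~\eqref{eq:natural} gives
\begin{equation}
\label{eq:check}
\pi_M\bigl(e_1^Q(u)\bigr)=e_1^M\bigl(U(\pi_M)(u)\bigr)=e_2^M\bigl(U(\pi_M)(u)\bigr)=\pi_M\bigl(e_2^Q(u)\bigr).
\end{equation}
By item~\ref{it:inj}, the elements $e_1^Q(u)$ and $e_2^Q(u)$ of $Q(X+n)$ are equal. Hence $Q$ is a model of $(\Sigma,E)$, and it is initial by item~\ref{it:unique}.
\end{proof}

We now fix $\CC$ and construct $Q$. From here on, $M$ ranges over $\CC$.

The sets $T(X)$ of \textbf{terms} are generated by two rules:
\begin{itemize}
\item $\var(x)\in T(X)$ for $x\in X$;
\item $o(t_1,\dots,t_k)\in T(X)$ for $o$ of arity $(a_1,\dots,a_k)$ and $t_i\in T(X+a_i)$.
\end{itemize}
The set $T(X)$ is small, since its elements are finite trees with labels in $O$ and in the countably many sets $X+n_1+\dots+n_l$. The \textbf{value} $t_M\in M(X)$ of $t\in T(X)$ is defined by
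\[
\var(x)_M:=\eta(x),\qquad o(t_1,\dots,t_k)_M:=o\bigl((t_1)_M,\dots,(t_k)_M\bigr).
\]
Let $Q(X)$ be the quotient of $T(X)$ that identifies $t$ and $t'$ when $t_M=t'_M$ for all $M$. It is small, whatever the size of $\CC$. Each $q\in Q(X)$ has well-defined values $q_M$, and
\begin{equation}
\tag{$\ast$}\label{eq:star}
\text{an element of $Q(X)$ is determined by its values.}
\end{equation}
Let $\eta(x)\in Q(X)$ be the class of $\var(x)$. The values of $o(t_1,\dots,t_k)$ depend only on those of the finitely many $t_i$, so each $o$ induces an operation on $Q$. By construction,
\begin{equation}
\label{eq:values}
\eta(x)_M=\eta(x),\qquad o(q_1,\dots,q_k)_M=o\bigl((q_1)_M,\dots,(q_k)_M\bigr).
\end{equation}
For $f\colon X\to Q(Y)$, we write $f_M\colon X\to M(Y)$ for the map $x\mapsto f(x)_M$.

\begin{proposition}
\label{prop:closure}
For each $q\in Q(X)$ and $f\colon X\to Q(Y)$, there is a unique element $q[f]\in Q(Y)$ such that
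\begin{equation}
\label{eq:subst}
(q[f])_M=q_M[f_M]\qquad\text{for all $M$.}
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness is~\eqref{eq:star}. Consider a collection $\KK$ of maps $f\colon X\to Q(Y)$, with $X$ and $Y$ varying. Call it \emph{stable} if, for each such $f\in\KK$ and each $n$, it contains a map $g\colon X+n\to Q(Y+n)$ with $g_M=\lift{(f_M)}n$ for all $M$.

We claim that, if $\KK$ is stable, then $q[f]$ exists for all $f\in\KK$. We argue by induction on a term representing $q$, for all $f\in\KK$ at once.
\begin{itemize}
\item For $\var(x)$, the element $f(x)$ has the required values, since $\eta(x)[f_M]=f(x)_M$.
\item For $o(t_1,\dots,t_k)$, let $q_i$ be the class of $t_i$, and take $g_i\in\KK$ with $(g_i)_M=\lift{(f_M)}{a_i}$ for all $M$. Each $q_i[g_i]$ exists by induction. By~\eqref{eq:values} and by~\eqref{eq:linear} in $M$, the element $o(q_1[g_1],\dots,q_k[g_k])$ has the value
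\[
o\bigl((q_1)_M[\lift{(f_M)}{a_1}],\dots,(q_k)_M[\lift{(f_M)}{a_k}]\bigr)=q_M[f_M].
\]
\end{itemize}

We use the claim twice. The renamings $\eta\circ u$, for $u\colon X\to Y$, form a stable collection, because $\lift{(\eta\circ u)}n=\eta\circ(u+n)$ in every monad $M$. So $p[\eta\circ\inl]\in Q(Y+n)$ exists for every $p\in Q(Y)$. Given an arbitrary $f\colon X\to Q(Y)$, we may therefore put
\[
g(\inl\,x):=f(x)[\eta\circ\inl],\qquad g(\inr\,j):=\eta(\inr\,j).
\]
By uniqueness, this involves no choice. Comparing with~\eqref{eq:lift} gives $g_M=\lift{(f_M)}n$. Thus the collection of all maps $X\to Q(Y)$ is stable, and the claim applies to it.
\end{proof}

It remains to read off the laws from the models.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We equip $Q$ with the variables, operations, and substitution above, and put $\pi_M(q):=q_M$. Item~\ref{it:inj} is~\eqref{eq:star}. Three points remain.
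\begin{enumerate}
\item \emph{$Q$ is a monad.} By \eqref{eq:values}, \eqref{eq:subst}, and the laws~\eqref{eq:monad} in $M$,
\begin{gather*}
(\eta(x)[f])_M=\eta(x)[f_M]=f(x)_M,\qquad (q[\eta])_M=q_M[\eta]=q_M,\\
(q[f][g])_M=q_M[f_M][g_M]=q_M\bigl[x\mapsto f(x)_M[g_M]\bigr]=\bigl(q[x\mapsto f(x)[g]]\bigr)_M .
\end{gather*}
So \eqref{eq:monad} holds in $Q$, by~\eqref{eq:star}.

\item \emph{$Q$ is a model of $\Sigma$.} From \eqref{eq:lift}, \eqref{eq:values}, and \eqref{eq:subst} we get $(\lift fn)_M=\lift{(f_M)}n$. Hence $\pi_M$ sends the two sides of~\eqref{eq:linear} for $q_1,\dots,q_k$ and $f$ to the two sides of~\eqref{eq:linear} for $(q_1)_M,\dots,(q_k)_M$ and $f_M$. These are equal in $M$. So \eqref{eq:linear} holds in $Q$, by~\eqref{eq:star}.

\item \emph{$\pi_M$ is the only morphism of models $Q\to M$.} It is a morphism by \eqref{eq:values} and \eqref{eq:subst}. Any morphism $Q\to M$ preserves $\eta$ and the operations, so it sends the class of $t$ to $t_M$, by induction on $t$.\qedhere
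\end{enumerate}
\end{proof}

\section{Examples of effective signatures}
\label{sec:examples}

Theorem~\ref{thm:main} covers the algebraic 2-signatures of \cite{AHLM19}, such as that of Example~\ref{ex:lc}. For empty $E$, it gives the effectiveness of algebraic 1-signatures \cite{HM}, which is an input to the original proof. (In that case $Q(X)=T(X)$, by the classical description of the initial model. We neither use nor reprove this description.) The two examples below use equations whose source is not assumed to be nice.

\subsection{Conditional equations}

Let $\Sigma=\Theta\times\Theta$, with operation $m$, and put
\[
U(M)(X):=\{(a,b,c)\in M(X)^3\mid m(a,b)=m(a,c)\}.
\]
Since $m$ commutes with substitution and with morphisms of models, $U$ is a $\Sigma$-module. The second and third projections $U\to\Theta$ form an equation expressing that $m$ is left cancellative. Theorem~\ref{thm:main} applies to this equation, together with any others whose targets are derivatives of $\Theta$.

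No family of elementary $\Sigma$-equations expresses left cancellation. Indeed, by~\eqref{eq:natural}, an equation with a nice source passes from $M$ to $N$ along any pointwise surjective morphism $M\to N$. Take for $M$ the monad of binary trees, which is left cancellative, and for $N$ the identity monad with $m(a,b):=a$, which is not. Sending a tree to its leftmost leaf is a pointwise surjective morphism of models $M\to N$.

\subsection{Presentable 1-signatures}

A 1-signature $\Psi$ is \textbf{presentable} \cite{AHLM18} if there is an epimorphism $p\colon\Sigma\to\Psi$ with $\Sigma$ algebraic. Since pushouts of 1-signatures are computed pointwise, such a $p$ is pointwise surjective. Let $k_1,k_2\colon K\to\Sigma$ be its kernel pair, so that $K(R)(X)$ consists of the pairs of elements of $\Sigma(R)(X)$ with the same image under $p$.

\begin{proposition}
\label{prop:presentable}
Let $E$ consist of the single equation $\tau\circ k_1,\ \tau\circ k_2\colon K\to\Theta$. Then the categories $\Mon^\Psi$ and $\Mon^{(\Sigma,E)}$ are isomorphic.
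\end{proposition}

\begin{proof}
A model $(R,r)$ of $\Sigma$ satisfies $E$ if and only if $r$ is constant on the fibres of $p_R$. As $p_R$ is surjective, this means that $r=\bar r\circ p_R$ for a unique family of maps $\bar r\colon\Psi(R)(X)\to R(X)$. This family is linear, because
\[
\bar r\bigl(p_R(v)[f]\bigr)=\bar r\bigl(p_R(v[f])\bigr)=r(v[f])=r(v)[f]=\bar r\bigl(p_R(v)\bigr)[f].
\]
Hence composition with $p_R$ is a bijection from the actions of $\Psi$ in $R$ to the actions of $\Sigma$ in $R$ that satisfy $E$.

Let $(R,r)$ and $(S,s)$ satisfy $E$, and let $h\colon R\to S$ be a monad morphism. The equality $h\circ\bar r=\bar s\circ\Psi(h)$ holds if and only if it holds after composition with the surjection $p_R$. Since $\Psi(h)\circ p_R=p_S\circ\Sigma(h)$, it then reads $h\circ r=s\circ\Sigma(h)$. So the two categories also have the same morphisms.
\end{proof}

The equation of Proposition~\ref{prop:presentable} has target $\Theta$. Theorem~\ref{thm:main} therefore applies, whether or not $K$ is nice.

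\begin{corollary}[{\cite[Theorem~35]{AHLM18}}]
Every presentable 1-signature has an initial model.
\end{corollary}

\end{document}
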